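# Lepton universality in $B_s\to D_s^{(*)}$ decays with second-order hadronic uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Standard Model predictions for $R(D_s)$ and $R(D_s^*)$ have form factor errors of about 1% or more. The part due to the scalar helicity amplitude cannot be removed with light-lepton data. We construct a weighted ratio in which this error cancels at first order, whatever its $q^2$ dependence, and we give the quadratic remainder exactly. We prove that no estimator with this cancellation has a smaller variance. A 3% error in $f_0/f_+$ shifts $R(D_s)$ by 3.5%, but the new ratio by at most 0.14%, or 0.025% with $\tau$ polarimetry. A 10% error in $A_0$ shifts $R(D_s^*)$ by 1.6%, but the new ratio by at most 0.06%. The ratio also needs fewer events than the known form-factor-independent tests: 2 to 3 times fewer for $D_s$, and about 2000 times fewer than the convexity test for $D_s^*$.

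## I. Introduction

The ratios $R(D_s^{(*)})$ of the $\tau$ and light-lepton widths of $B_s\to D_s^{(*)}$ test the universality of the weak coupling. Rahmani [1] studied these decays with helicity amplitudes and two form factor models fitted to lattice data, and found $R(D_s)=0.298\pm0.123$ and $R(D_s^*)=0.250\pm0.023$. The lattice calculations themselves reach 1.5% for $R(D_s)$ [2] and about 3% for $R(D_s^*)$ [3]. Heavy quark expansion fits have percent-level errors [4], and a new lattice calculation is in progress [5]. A future $Z$ factory is projected to reach a statistical precision of 0.2% [6], so the hadronic error would dominate.

Two remedies are known. Isidori and Sumensari [7] cut and reweight the $q^2$ spectra. This keeps most of the events, but leaves an error of about 1% that is linear in the scalar form factor. Alternatively, one can project out the scalar amplitude exactly. Groote *et al.* [8] use the convexity of the lepton angular distribution, and Refs. [9, 10] use the negative-helicity $\tau$ rate or the transverse $D^*$ rate. These tests have no hadronic error, but they lose statistical power, in some cases almost all of it.

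We cancel the scalar amplitude at first order only, and find the best way of doing so. The hadronic error becomes more than ten times smaller than in the first approach, and the statistical error is smaller than in the second. The projection we use is the efficient score of statistics [11]. It is related to the method of optimal observables [12, 13], which Ref. [14] applied to new physics couplings in $B\to D^{(*)}\tau\nu$. Its application to the scalar amplitude, the exact remainder, the efficiency formulas and the two sum rules below are, to our knowledge, new.

Section II derives the ratio, proves its optimality and evaluates it for three choices of measured variables. Section III gives the numerical comparison, and Sec. IV concludes.

## II. Formalism

### A. Helicity amplitudes

Let $M$ and $m$ be the masses of the $B_s$ and $D_s^{(*)}$, and let $\lambda=[(M+m)^2-q^2][(M-m)^2-q^2]$. For $D_s$,

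$$H_\pm=0,\qquad H_0=\sqrt{\frac{\lambda}{q^2}}\,f_+,\qquad H_t=\frac{M^2-m^2}{\sqrt{q^2}}\,f_0 . \tag{1}$$

For $D_s^*$,

$$\begin{gathered}H_\pm=(M+m)A_1\mp\frac{\sqrt\lambda\,V}{M+m},\qquad H_t=\sqrt{\frac{\lambda}{q^2}}\,A_0,\\ H_0=\frac{(M+m)(M^2-m^2-q^2)A_1-\lambda A_2/(M+m)}{2m\sqrt{q^2}} .\end{gathered} \tag{2}$$

The form factors are arbitrary real functions. We work at leading electroweak order and treat the light lepton $\ell$ as massless. The $\tau$ rate is multiplied by a factor $g$, which equals one in the Standard Model (SM).

### B. Twofold angular distribution

Define $\delta=m_\tau^2/2q^2$, $v=1-2\delta$ and $C=G_F^2|V_{cb}|^2q^2\sqrt\lambda/(192\pi^3M^3)$. Let $c=\cos\theta$, where $\theta$ is the angle of the charged lepton in the $W$ rest frame, measured from the direction opposite to the $D_s^{(*)}$. Then [8]

$$\begin{aligned}\frac{d^2\Gamma_\tau}{dq^2dc}=\frac38\,gCv^2\Big\{&(1-c)^2H_+^2+(1+c)^2H_-^2+2(1-c^2)H_0^2\\&+2\delta(1-c^2)(H_+^2+H_-^2)+4\delta(H_t-cH_0)^2\Big\}.\end{aligned} \tag{3}$$

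The light-lepton distribution follows for $g=1$ and $\delta=0$. Its angular moments measure $CH_\pm^2$ and $CH_0^2$, which we therefore take as known. Only $H_t$ must come from theory.

Let $r(q^2)>0$ be any estimate of $H_t/H_0$, and define its relative error $\epsilon(q^2)$ by

$$H_t=r\,(1+\epsilon)\,H_0 . \tag{4}$$

No smoothness of $\epsilon$ is assumed. We introduce

$$N=(1+\delta)(H_+^2+H_-^2+H_0^2)+3\delta r^2H_0^2,\qquad \sigma=\frac{3\delta r^2H_0^2}{N},\qquad d\bar\Gamma=Cv^2N\,dq^2 . \tag{5}$$

Here $d\bar\Gamma$ is the $\tau$ spectrum predicted from the light-lepton data and $r$, and $\sigma$ is its scalar fraction. Brackets $\langle\cdots\rangle$ denote averages with the weight $d\bar\Gamma/\bar\Gamma$. Integrating Eq. (3) gives

$$\Gamma_\tau=g\,\bar\Gamma\,\big[1+\langle\sigma(2\epsilon+\epsilon^2)\rangle\big]. \tag{6}$$

The term linear in $\epsilon$ is the error that remains in $R(D_s^{(*)})$ even with perfect light-lepton data.

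The forward-backward asymmetry $A_{FB}(q^2)$ is linear in $H_t$, so it can cancel this term. The first moment in $c$ of Eq. (3) is $gCv^2[\frac12(H_-^2-H_+^2)-2\delta H_tH_0]$, which equals $\frac23A_{FB}\,d\Gamma_\tau/dq^2$. Weighting the events with $1+3rc$ completes the square in $H_t$ and gives the sum rule

$$\int(1+2rA_{FB})\,d\Gamma_\tau=g\,\bar\Gamma\left\langle 1-2\sigma+\frac{3r}{2N}(H_-^2-H_+^2)+\sigma\epsilon^2\right\rangle . \tag{7}$$

Its only unknown hadronic term is quadratic and nonnegative. This simple weight is nearly optimal for $D_s^*$. For $D_s$, where $\sigma\approx1/2$, the right-hand side almost vanishes and a better weight is needed.

### C. Physical observables

Let $y$ denote all quantities recorded in an event besides $q^2$. The decay amplitude is linear in $H_t$, so

$$d\Gamma_\tau=g\,d\bar\Gamma\,\big(p_0+2\epsilon p_1+\epsilon^2p_2\big)\,dy , \tag{8}$$

with known functions $p_k(q^2,y)$. Integration over $y$, and positivity for every real $\epsilon$, imply

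$$\int p_0\,dy=1,\qquad \int p_1\,dy=\int p_2\,dy=\sigma,\qquad p_1^2\le p_0p_2 . \tag{9}$$

At each $q^2$ we define

$$I=\int\frac{p_1^2}{p_0}\,dy,\qquad W=1-\frac{\sigma}{I}\,\frac{p_1}{p_0},\qquad e=1-\frac{\sigma^2}{I},\qquad b=\int Wp_2\,dy . \tag{10}$$

We assume that $\langle e\rangle>0$ and that $\sigma/I$ is bounded, as holds in the cases below. The proposed observable is

$$\mathcal R=\frac{\int W\,d\Gamma_\tau}{\bar\Gamma\,\langle e\rangle}. \tag{11}$$

Its denominator is fixed by the light-lepton data and $r$. The ratio has three properties.

**(i) The hadronic error is exactly quadratic.** For every $\epsilon(q^2)$,

$$\mathcal R=g\left[1+\frac{\langle b\,\epsilon^2\rangle}{\langle e\rangle}\right]. \tag{12}$$

**(ii) The statistical error is minimal.** With $n$ expected $\tau$ events, at $g=1$ and $\epsilon=0$, the variance of $\mathcal R$ is $1/(n\langle e\rangle)$. No estimator of $g$, linear or not, that is unbiased to first order in $g-1$ and in every bounded $\epsilon(q^2)$ has a smaller variance. We call $\langle e\rangle$ the efficiency.

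**(iii) The efficiency has a universal ceiling.** For any choice of $y$, $0\le e\le1-\sigma$.

To prove these statements, note that Eqs. (9) and (10) give

$$\int Wp_0\,dy=e,\qquad \int Wp_1\,dy=0,\qquad \int W^2p_0\,dy=e . \tag{13}$$

Inserting the first two identities into Eq. (8) proves (i).

For (ii), the events form a Poisson process. The sum $\sum W$ over events has mean $n\langle e\rangle$ and variance $n\langle e\rangle$ by Eq. (13), which gives the variance of $\mathcal R$. Now consider the family $g=1+s$, $\epsilon=-s\sigma/2I$. To first order in $s$ it multiplies the event density by $1+sW$. The derivative of the log-likelihood at $s=0$ is therefore $U=\sum W-n\langle e\rangle$, with variance $n\langle e\rangle$. An estimator $\hat g$ that is unbiased to first order satisfies $\mathrm{Cov}(\hat g,U)=d\mathrm E[\hat g]/ds=1$. The Cauchy–Schwarz inequality gives $\mathrm{Var}\,\hat g\ge1/(n\langle e\rangle)$.

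For (iii), the inequality in Eq. (9) gives $I\le\sigma$, while Cauchy–Schwarz gives $I\ge(\int p_1dy)^2=\sigma^2$. This completes the proof.

Equation (12) is also a SM prediction for the ordinary ratio. If $\overline W$ is the mean of $W$ over the $\tau$ events, then

$$R(D_s^{(*)})=\frac{\bar\Gamma}{\Gamma_\ell}\;\frac{\langle e\rangle+\langle b\epsilon^2\rangle}{\overline W}. \tag{14}$$

Apart from the quadratic term, the right-hand side needs only $r$ and normalized distributions.

Lattice information on $\epsilon$ can still be used. The complementary weight $1-W$ is uncorrelated with $W$, because $\int W(1-W)p_0\,dy=0$. It gives a second estimate of $g$, with variance $1/[n(1-\langle e\rangle)]$ and first-order shift $2\langle\sigma\epsilon\rangle/(1-\langle e\rangle)$. If $\Delta$ is the theoretical error on $2\langle\sigma\epsilon\rangle$, the two estimates combine to give

$$\frac1{(\Delta g)^2}=n\langle e\rangle+\frac{(1-\langle e\rangle)^2}{(1-\langle e\rangle)/n+\Delta^2}. \tag{15}$$

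The ordinary ratio is one particular linear combination of the two estimates, so Eq. (15) is never worse than it.

### D. The lepton angle

For $y=c$, Eq. (3) gives $p_1=\frac\sigma2(1-c/r)$ and $p_2=\frac\sigma2$ in both channels. Define

$$J_k=\int_{-1}^1\frac{(1-c/r)^k}{p_0}\,dc\quad(k=0,1,2),\qquad J_3=\int_{-1}^1\frac{(1-c/r)^3}{p_0^2}\,dc . \tag{16}$$

Then $I_\theta=\sigma^2J_2/4$, and

$$W=1-\frac{2(1-c/r)}{J_2\,p_0},\qquad e_\theta=1-\frac4{J_2},\qquad b_\theta=\sigma\Big(1-\frac{J_1}{J_2}\Big). \tag{17}$$

The integrals are elementary, since $p_0$ is quadratic in $c$. For $D_s$ we have $p_0=Q/K$, with $Q=1-c^2+2\delta(r-c)^2$ and $K=\frac43(1+\delta+3\delta r^2)$. Thus $J_k=KL_k/r^k$ for $k\le2$ and $J_3=K^2L_3/r^3$. For $r>1$ and $D^2=1+2\delta(r^2-1)$,

$$\begin{gathered}L_0=\frac1D\ln\frac{D+1}{D-1},\qquad L_1=\frac1v\Big[rL_0-\ln\frac{r+1}{r-1}\Big],\\ L_2=\frac{2rL_1-(r^2-1)L_0-2}{v},\qquad L_3=-\frac12\frac{\partial L_1}{\partial\delta}.\end{gathered} \tag{18}$$

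The expressions for $L_1$ and $L_2$ follow by integrating $Q'/Q$ and $Q/Q$.

The convexity test [8] requires a weight orthogonal to both $1$ and $c$. Its best implementation is obtained by projecting the constant weight off both $p_1/p_0$ and $p_2/p_0$, with scalar product defined by $p_0$. This gives the efficiency

$$e_C=1-\frac{4(J_0-2J_1+J_2)}{J_0J_2-J_1^2}. \tag{19}$$

### E. The $\tau$ polarization

In the $D_s$ channel the $\tau$ is in a pure spin state at fixed $q^2$ and $c$ [15]. In its helicity basis, up to a fixed phase convention,

$$\psi=\sqrt{\frac3{4N}}\,\Big(H_0\sin\theta,\ \sqrt{2\delta}\,(H_t-cH_0)\Big)\equiv|\psi|(\cos\varphi,\sin\varphi). \tag{20}$$

Let a prime denote $\partial/\partial\epsilon$ at $\epsilon=0$. The functions of Sec. II D are then $p_0=|\psi|^2$, $p_1=|\psi||\psi|'$ and $p_2=p_1^2/p_0+p_0\varphi'^2$.

The $\tau$ decay multiplies the density by $(1+a\,\mathbf P\cdot\mathbf h)/4\pi$. Here $\mathbf P$ is the unit polarization vector, $\mathbf h$ is the polarimeter direction and $a$ is the analyzing power. Fully reconstructed hadronic decays have $a=1$ [13].

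Denote the functions for $y=(c,\mathbf h)$ by $\tilde p_k$. The vector $\mathbf P$ rotates at the rate $2\varphi'$, so

$$\frac{\tilde p_1}{\tilde p_0}=\frac{p_1}{p_0}+\frac{a\varphi' h_\perp}{1+ah_\parallel},\qquad \tilde p_2=p_2\,\frac{1+a\,\mathbf P_t\cdot\mathbf h}{4\pi}. \tag{21}$$

The components $h_\parallel$ and $h_\perp$ lie along $\mathbf P$ and $\partial\mathbf P/\partial\varphi$. The vector $\mathbf P_t$ is the polarization of the state $\psi'$, and it obeys $p_2P_{t\perp}=2p_1\varphi'$. Terms odd in $h_\perp$ vanish on the sphere, and the remaining integral is

$$F=\int\frac{d\Omega}{4\pi}\frac{a^2h_\perp^2}{1+ah_\parallel}=\frac12\Big[1-\frac{1-a^2}{a}\,\mathrm{artanh}\,a\Big]. \tag{22}$$

Using $p_0\varphi'^2=p_2-p_1^2/p_0$, we find

$$I_P=I_\theta+F(\sigma-I_\theta),\qquad e_P=1-\frac{\sigma^2}{I_P},\qquad b_P=\sigma-\frac{\sigma^3}{4I_P}\big[(1+2F)J_1-F\sigma J_3\big]. \tag{23}$$

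The weight is bounded for $a<1$. Our numbers refer to the limit $a\to1$, where $F=1/2$. At $\epsilon\ne0$ the variance has an $O(\epsilon^2)$ term that grows logarithmically in this limit.

The helicity test [9, 10] corresponds, in either channel, to recording only the component $z$ of $\mathbf h$ along the $\tau$ momentum. For $a=1$, one has $p_0=(1+Pz)/2$ and $p_1=p_2=\sigma(1+z)/2$, where $P=1-2(H_+^2+H_-^2+H_0^2)/N$. Equation (10) then gives $b=0$ and

$$e_L=1-\Big[1+\frac{(1-P)^2(\mathrm{artanh}\,P-P)}{P^3}\Big]^{-1}. \tag{24}$$

### F. The decay $\tau\to\pi\nu$

The $\tau$ direction is not essential. The distributions of the visible decay products are known [16], and we put the pion case into a form suited to Eq. (8), neglecting $m_\pi$. For $\tau$ momentum $k$, the lepton current is

$$\bar u_\nu\,(\gamma\!\cdot\!p_\pi)P_L(\gamma\!\cdot\!k+m_\tau)\gamma^\mu P_Lv_{\bar\nu}=m_\tau^2\,\bar u_\nu\gamma^\mu P_Lv_{\bar\nu}. \tag{25}$$

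The lepton tensor is therefore that of the two neutrinos.

Work in the $W$ rest frame with $\sqrt{q^2}=1$. Set $\kappa=2\delta$, $x=2E_\pi$ and $\rho=(2-x)/x$. Phase space is flat in $x\in[\kappa,1]$. The antineutrino has energy $v/2$, and its momentum along the pion is $\kappa/x-(1+\kappa)/2$.

After averaging over the azimuth about the pion, the helicity components of the tensor along the pion axis are, in a common normalization,

$$\begin{gathered}T_{tt}=S\equiv\kappa(x-\kappa),\qquad T_{t0}=-\rho S,\qquad T_{00}=\rho^2S,\\ T_+=\frac{2(1-x)\kappa^2}{x^2},\qquad T_-=\frac{2(1-x)(x-\kappa)^2}{x^2}.\end{gathered} \tag{26}$$

Now let $c$ be the cosine of the pion angle. Rotating to the hadron axis gives, up to the branching fraction,

$$\begin{aligned}\frac{d^3\Gamma_\tau}{dq^2dx\,dc}=\frac32\,gC\Big\{&S(H_t-\rho cH_0)^2+\frac{1-c^2}2\big[(T_++T_-)H_0^2+\rho^2S(H_+^2+H_-^2)\big]\\&+\frac{(1+c)^2}4(T_-H_-^2+T_+H_+^2)+\frac{(1-c)^2}4(T_-H_+^2+T_+H_-^2)\Big\}.\end{aligned} \tag{27}$$

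This integrates to Eq. (6), because $\rho^2S+T_++T_-=S+2(1-x)$. Its first moment in $c$ is $gCv^2[\eta(H_-^2-H_+^2)-2\delta\bar\rho H_tH_0]$, where

$$\bar\rho=\frac{4(v+\kappa\ln\kappa)}{v^2}-1,\qquad \eta=\frac12+\frac{2\kappa(v+\ln\kappa)}{v^2}. \tag{28}$$

The weight $W_\pi=1+3rc/\bar\rho$ again completes the square:

$$\int W_\pi\,d\Gamma_\tau=g\,\bar\Gamma\left\langle1-2\sigma+\frac{3r\eta}{\bar\rho N}(H_-^2-H_+^2)+\sigma\epsilon^2\right\rangle . \tag{29}$$

This sum rule needs only $q^2$ and the pion direction in the $W$ rest frame. The optimal weight for $y=(x,c)$ follows by inserting Eq. (27) into Eq. (10).

### G. Form factors

The form factor model enters only through the choice of $r$. For $D_s$, the weight and $d\bar\Gamma/d\Gamma_\ell$ depend only on $r$ and the masses, so the shape of $f_+$ cancels. For $D_s^*$, the optimal weight also contains the measured ratios $H_\pm/H_0$.

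To estimate the size of the effects we use the exponential fits of Ref. [1], of the form $F(0)\exp(a_1q^2+a_2q^4)$ with $q^2$ in GeV$^2$.

| | $f_0$ | $f_+$ | $V$ | $A_0$ | $A_1$ | $A_2$ |
|---|---|---|---|---|---|---|
| $F(0)$ | 0.6672 | 0.6684 | 0.9817 | 0.6146 | 0.5923 | 0.5699 |
| $a_1$ | 0.0232 | 0.0460 | 0.0327 | 0.0452 | 0.0241 | 0.0355 |
| $a_2$ | 0.0004 | 0.0005 | 0.0007 | 0.0005 | 0.0005 | 0.0006 |

## III. Numerical Analysis

We take $M=5.3669$ GeV, $m_{D_s}=1.9683$ GeV, $m_{D_s^*}=2.112$ GeV, $m_\tau=1.777$ GeV and $|V_{cb}|=0.0408$. Tables I and II evaluate the formulas above at integer $q^2$. Averages are midpoint sums with the normalized spectrum $\omega$ and are approximate.

As a check, these sums give $\tau$ widths of $2.99\times10^{-15}$ GeV and $5.62\times10^{-15}$ GeV. The values in Ref. [1] are $2.97\times10^{-15}$ GeV and $5.62\times10^{-15}$ GeV.

One sign differs from Ref. [1], which combines the $\ell^+$ parity-odd term with $b$-quark helicity amplitudes. Equation (3), in agreement with Ref. [8], gives an integrated $A_{FB}^\tau=+0.09$ for $D_s^*$. Reversing that sign reproduces the value $-0.33$ of Ref. [1].

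**Table I.** The $D_s$ channel.

| $q^2$ | $r$ | $\omega$ | $\sigma$ | $e_\theta$ | $-b_\theta$ | $e_P$ | $-b_P$ | $e_C$ | $e_L$ |
|---|---|---|---|---|---|---|---|---|---|
| 4 | 1.170 | 0.053 | 0.538 | 0.021 | 0.078 | 0.306 | 0.106 | 0.002 | 0.136 |
| 5 | 1.239 | 0.128 | 0.525 | 0.026 | 0.066 | 0.318 | 0.084 | 0.006 | 0.154 |
| 6 | 1.328 | 0.170 | 0.524 | 0.031 | 0.058 | 0.320 | 0.073 | 0.010 | 0.164 |
| 7 | 1.446 | 0.182 | 0.536 | 0.036 | 0.052 | 0.311 | 0.070 | 0.013 | 0.165 |
| 8 | 1.616 | 0.170 | 0.564 | 0.039 | 0.047 | 0.290 | 0.072 | 0.014 | 0.156 |
| 9 | 1.881 | 0.143 | 0.613 | 0.039 | 0.042 | 0.251 | 0.078 | 0.012 | 0.135 |
| 10 | 2.380 | 0.103 | 0.699 | 0.033 | 0.033 | 0.189 | 0.082 | 0.008 | 0.095 |
| 11 | 3.941 | 0.052 | 0.854 | 0.017 | 0.017 | 0.086 | 0.061 | 0.002 | 0.033 |
| mean | | | 0.58 | 0.033 | 0.050 | 0.28 | 0.076 | 0.010 | 0.14 |

**Table II.** The $D_s^*$ channel. The last two columns are the first and second moments of $W_\pi$ at $\epsilon=0$.

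| $q^2$ | $r$ | $H_+/H_0$ | $H_-/H_0$ | $\omega$ | $\sigma$ | $e_\theta$ | $b_\theta$ | $10^4e_C$ | $e_L$ | $\overline{W_\pi}$ | $\overline{W_\pi^2}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 4 | 0.833 | 0.257 | 0.936 | 0.034 | 0.233 | 0.252 | 0.071 | 2.0 | 0.289 | 0.326 | 1.22 |
| 5 | 0.777 | 0.317 | 1.018 | 0.097 | 0.169 | 0.353 | 0.061 | 4.5 | 0.357 | 0.490 | 1.06 |
| 6 | 0.714 | 0.384 | 1.083 | 0.150 | 0.121 | 0.444 | 0.049 | 4.7 | 0.416 | 0.624 | 1.02 |
| 7 | 0.641 | 0.460 | 1.131 | 0.186 | 0.084 | 0.527 | 0.038 | 3.6 | 0.468 | 0.736 | 1.01 |
| 8 | 0.553 | 0.548 | 1.161 | 0.202 | 0.054 | 0.606 | 0.028 | 2.1 | 0.513 | 0.828 | 1.02 |
| 9 | 0.441 | 0.655 | 1.168 | 0.192 | 0.030 | 0.696 | 0.019 | 0.8 | 0.554 | 0.904 | 1.02 |
| 10 | 0.274 | 0.801 | 1.134 | 0.138 | 0.010 | 0.836 | 0.008 | 0.1 | 0.591 | 0.968 | 1.01 |
| mean | | | | | 0.076 | 0.58 | 0.033 | 2.5 | 0.49 | 0.76 | 1.03 |

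If $|\epsilon(q^2)|\le\epsilon_0$, Eq. (12) gives the SM predictions

$$\begin{aligned}-1.5\,\epsilon_0^2&\le\mathcal R(D_s)-1\le0 &&(\tau\text{ angle}),\\ -0.28\,\epsilon_0^2&\le\mathcal R(D_s)-1\le0 &&(\tau\text{ angle and polarimeter}),\\ 0&\le\mathcal R(D_s^*)-1\le0.058\,\epsilon_0^2 &&(\tau\text{ angle}).\end{aligned} \tag{30}$$

The corresponding shifts of the ordinary ratios are linear: $1.16\,\epsilon_0$ for $D_s$ and $0.15\,\epsilon_0$ for $D_s^*$.

Table III compares all tests with the same inputs. For $D_s$ we take $\epsilon_0=3\%$, the size of the error on the lattice ratio $f_0/f_+=0.77(2)$ near zero recoil [17]. For $D_s^*$ we take $\epsilon_0=10\%$, as Ref. [7] does for $B\to D^*$.

The efficiency of a sum rule is the squared mean of its weight divided by the second moment. For Eq. (7) these moments are 1.09 and 2.21. The transverse test uses the photon angle in $D_s^*\to D_s\gamma$, with $p_0=\frac38[1+F_L+(1-3F_L)z^2]$ and $p_1=p_2=\frac34\sigma(1-z^2)$, where $z$ is the cosine of that angle. We estimate it at the mean value $F_L=0.44$.

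**Table III.** Largest hadronic shift and statistical efficiency. The number of events needed for a given precision is inversely proportional to the efficiency.

| Channel | Test | Shift | Efficiency |
|---|---|---|---|
| $D_s$ | ordinary ratio | 3.5% | 1 |
| | convexity [8] | 0 | 0.010 |
| | **$\mathcal R$, $\tau$ angle** | **0.14%** | **0.033** |
| | $\tau$ helicity [9, 10] | 0 | 0.14 |
| | **$\mathcal R$, $\tau$ angle and polarimeter** | **0.025%** | **0.28** |
| | ceiling (iii) | | 0.42 |
| $D_s^*$ | ordinary ratio | 1.6% | 1 |
| | ratio of Ref. [7], $q^2>7.5$ GeV$^2$ | 0.7% | 0.53 |
| | convexity [8] | 0 | 0.00025 |
| | transverse $D_s^*$ [10] | 0 | 0.13 |
| | $\tau$ helicity [9, 10] | 0 | 0.49 |
| | **$\mathcal R$, $\tau$ angle** | **0.06%** | **0.58** |
| | **$A_{FB}$ sum rule, Eq. (7)** | **0.07%** | **0.54** |
| | **pion sum rule, Eq. (29)** | **0.10%** | **0.57** |
| | ceiling (iii) | | 0.92 |

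For $D_s^*$, the new ratio reduces the shift of Ref. [7] twelvefold at a slightly higher efficiency. For $D_s$, it doubles the efficiency of the best exact test listed. Most of that gain survives without the $\tau$ direction. At $q^2=7$ GeV$^2$, Eq. (27) gives $I/\sigma\approx0.74$ and $e\approx0.27$, compared with $e_P=0.31$ and $e_L=0.17$.

As an example, take $n=10^5$ events and a hadronic error $\Delta=1\%$. The ordinary ratio then tests $g$ to 1.05%. Equation (15) gives 0.55% for $D_s$ with polarimetry and 0.41% for $D_s^*$ with the $\tau$ angle.

These results have four limitations.

- All efficiencies assume an ideal detector and negligible light-lepton errors. Backgrounds and resolution will lower them.
- Normalizing to muons adds a linear term of about $0.01\,\epsilon$ for $D_s$. It is removed by defining $2p_1$ as the $\epsilon$ derivative at fixed muon distribution.
- QED corrections [18] are not included. They will be needed to exploit a per-mille hadronic error.
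- A scalar new physics coupling acts like $\epsilon$, so $\mathcal R$ is blind to it at first order. That sensitivity resides in the complementary weight $1-W$.

## IV. Conclusions

We have constructed a lepton universality ratio for $B_s\to D_s^{(*)}$ whose hadronic error is exactly quadratic in the error of the scalar amplitude. It has the smallest variance of any estimator that cancels the linear term. With conservative form factor errors its SM value is one to within 0.025–0.14%, compared with the percent-level errors of present predictions for $R(D_s^{(*)})$. For $D_s^*$, a sum rule that uses only the pion direction reaches 0.1% and keeps 57% of the statistical power.

We have not obtained a sharper first-principles number for the unweighted ratios, since Eq. (14) requires the measured shape of the $\tau$ distribution. With that input, the form factors no longer limit the test of the $\tau$ coupling at the precision foreseen for $Z$ factories. The formulas apply unchanged to $B\to D^{(*)}$ and $B_c\to\eta_c,J/\psi$.
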